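\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumerate,geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\numberwithin{equation}{section}

\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Pz}{\mathscr{P}_2(\Rd)}
\newcommand{\W}{\mathbf{W}_2}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Fi}{\mathcal{I}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bt}{\bm{t}}
\newcommand{\br}{\bm{r}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jb}[1]{\langle #1\rangle}
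\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
Plazotta and Zinsl showed that a semiconvex gradient flow whose energy oscillates in time with frequency $\omega$ stays within distance $O(\omega^{-1/2})$ of the flow of the averaged energy. For their nonlinear Fokker-Planck equation, we prove that the error in the $L^2$-Wasserstein distance is of exact order $1/\omega$, unless the averaged solution already solves the oscillating equation. This holds in every dimension and for every diffusion exponent $m\ge1$. If the Hessian of the potential is bounded, the initial datum may be any probability measure with finite second moment. If the Hessian grows polynomially, we need a semiconvex averaged potential, a drift of linear growth and a matching moment of the initial datum. For abstract gradient flows, we show that the exponent $1/2$ is optimal, already for convex $\mathcal C^1$ energies in the plane.
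\end{abstract}

\title[Optimal rates in the high-frequency limit]{Optimal rates in the high-frequency limit of non-autonomous gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the speed of averaging in the \emph{nonlinear Fokker-Planck equation}
\begin{equation}\label{eq:FP}
\partial_t\rho=\Delta\rho^m+\dv\big[\rho\,\nabla(W_{\omega t}\ast\rho)\big],\qquad \rho(0)=\rho_0,
\end{equation}
on $\Rd$. Here $m\ge1$, the potential $W_t(x,y)$ is $1$-periodic in $t$, and $(W_t\ast\rho)(x):=\int W_t(x,y)\dd\rho(y)$. The initial datum lies in the space $\Pz$ of probability measures with finite second moment, equipped with the $L^2$-Wasserstein distance $\W$. For large frequencies $\omega$, one expects the solution $\rho_\omega$ to be close to the solution $\rho_\infty$ of the \emph{averaged problem}
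\begin{equation}\label{eq:lim}
\partial_t\rho=\Delta\rho^m+\dv\big[\rho\,\nabla(\bar W\ast\rho)\big],\qquad \rho(0)=\rho_0,\qquad \bar W:=\int_0^1W_t\dd t .
\end{equation}

Plazotta and Zinsl \cite{pz} proved two theorems on this limit; we use the numbering of their arXiv version. Under their conditions (W1)--(W6), a subsequence of $(\rho_\omega)$ converges to a solution of \eqref{eq:lim}, without a rate \cite[Thm.~1.2]{pz}. Besides regularity in time, these conditions mainly require that $W_t$ and $\Delta_xW_t$ grow at most quadratically and that $W_t-\bar W$ is globally Lipschitz. Their second result \cite[Thm.~1.3(b)]{pz} concerns energies $\mathcal E+\mathcal P_{\omega t}$ on a metric space $(\bm X,\bm d)$. Suppose that these are semiconvex uniformly in $t$, and that $\mathcal P_t-\bar{\mathcal P}$ is uniformly Lipschitz. Then, for initial data of finite energy, the oscillating and the averaged gradient flow satisfy
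\begin{equation}\label{eq:PZ}
\sup_{t\in[0,T]}\bm d(u_\omega(t),u_\infty(t))\le C\omega^{-1/2}.
\end{equation}
For \eqref{eq:FP}, this is the case in which every $W_t$ is semiconvex.

We determine the optimal exponent in both settings. Write $z=(x,y)$ and $\jb z:=(1+|z|^2)^{1/2}$.

\begin{assumption}[Properties of $W$]\label{ass:W}
There are constants $K\ge1$ and $p\ge0$ such that:
\begin{enumerate}[({A}1)]
\item $W_t(z)$ is measurable and $1$-periodic in $t$, of class $\mathcal C^2$ in $z$, and symmetric in $x$ and $y$. We normalize $W_t(0)=0$.
\item $|\nabla W_t(z)|\le K\jb z$ and $|D^2W_t(z)|\le K\jb z^p$ for all $t$ and $z$.
\item $D^2\bar W\ge-K\,\Id$.
\end{enumerate}
\end{assumption}

Condition (A3) concerns only the average, and it is automatic for $p=0$. Neither regularity in time nor the Lipschitz condition (W6) is imposed, so oscillating quadratic potentials are admitted. A semiconvex function of quadratic growth has a gradient of linear growth, and its Hessian is controlled by its Laplacian. Hence every uniformly semiconvex potential with (W1)--(W6) satisfies Assumption \ref{ass:W} with $p=2$.

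Weak solutions are understood as in Definition \ref{def:sol}. They include the Minimizing Movement solutions of \cite{pz}, see Remark \ref{rem:MM}.

\begin{thm}[Optimal rate for the nonlinear Fokker-Planck equation]\label{thm:main}
Let $m\ge1$, $T>0$, $\rho_0\in\Pz$, and let $W$ satisfy Assumption \ref{ass:W}. Then \eqref{eq:FP} has a weak solution on $[0,T]$ for every $\omega>0$, and \eqref{eq:lim} has a unique weak solution $\rho_\infty$. For any choice of weak solutions $\rho_\omega$, the following holds.
\begin{enumerate}[(a)]
\item With $C$ depending only on $m,d,K,p,T$ and a bound on the second moment of $\rho_0$,
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\W^2(\rho_\omega(t),\rho_\infty(t))\le C\int\jb x^2\min\Big\{1,\frac{\jb x^{p}}{\omega}\Big\}^2\dd\rho_0(x).
\end{equation}
In particular, the whole family converges in $\W$, uniformly on $[0,T]$. If $\rho_0$ has a finite moment of order $2p+2$, then
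\begin{equation}\label{eq:rate}
\sup_{t\in[0,T]}\W(\rho_\omega(t),\rho_\infty(t))\le\frac C\omega\Big(\int\jb x^{2p+2}\dd\rho_0\Big)^{1/2}.
\end{equation}
\item Either $\rho_\infty$ itself solves \eqref{eq:FP} on $[0,T]$ for every $\omega>0$, or
\[
\liminf_{\omega\to\infty}\ \omega\sup_{t\in[0,T]}\W(\rho_\omega(t),\rho_\infty(t))>0 .
\]
\end{enumerate}
\end{thm}

The initial energy may be infinite; for instance, $\rho_0$ may be a Dirac mass. If $p>0$ and $\rho_0$ has a finite moment of order $2+2r$ with $0\le r\le p$, then \eqref{eq:main} gives the rate $\omega^{-r/p}$. Under the convexity and Lipschitz conditions of \cite{pz}, we also improve \eqref{eq:PZ} without any additional moment.

\begin{thm}[Semiconvex potentials and arbitrary initial data]\label{thm:convex}
In the setting of Theorem \ref{thm:main}, assume also that $D^2W_t\ge-K\,\Id$ and $|\nabla(W_t-\bar W)|\le K$ for all $t$. Then
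\[
\sup_{t\in[0,T]}\W(\rho_\omega(t),\rho_\infty(t))\le C\omega^{-\frac{p+1}{2p+1}} .
\]
\end{thm}

For semiconvex potentials with (W1)--(W6), the rate $\omega^{-1/2}$ is thus replaced by $\omega^{-1}$ if $\rho_0$ has six moments, and by $\omega^{-3/5}$ for every $\rho_0\in\Pz$. We do not know whether second moments already give $\omega^{-1}$ in this particular class. We also obtain no rate when $\bar W$ fails to be semiconvex.

Our last theorem shows that the abstract estimate \eqref{eq:PZ} admits no such improvement. It also shows that the bound \eqref{eq:rate} has to depend on the Hessian of $W$ and on the higher moment of $\rho_0$.

\begin{thm}[Optimality of the abstract rate and of the hypotheses]\label{thm:sharp}~
\begin{enumerate}[(a)]
\item Let $\bm X=\R^2$, $\mathcal P_t(x):=-100\cos(2\pi t)\,x_1$ and $u_0:=0$. For every positive function $\eta$ with $\eta(\omega)\to0$ as $\omega\to\infty$, there is a convex, $3$-Lipschitz, nonnegative $\mathcal E\in\mathcal C^1(\R^2)$ such that
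\[
|u_\omega(1)-u_\infty(1)|\ge\eta(\omega)\,\omega^{-1/2}\qquad\text{for infinitely many }\omega\in\N .
\]
If $\mathcal E$ may depend on $\omega$, this holds for all $\omega\in\N$ with $\eta=\frac1{12}$.
\item Let $m>1$ and $d\ge3$. For all large $\omega\in\N$ there are a smooth potential $W$, convex in $z$, with bounded Hessian and $|\nabla W|\le C$, and an initial density with $\|\rho_0\|_{L^\infty}+\int|x|^2\dd\rho_0\le C$, such that
\[
\W(\rho_\omega(1),\rho_\infty(1))\ge c\,\omega^{-\frac12-\frac{3m-1}{2d(m-1)}} .
\]
The constants $c,C>0$ depend only on $m$ and $d$.
\item Let $m>1$, $d=1$, $0<p\le2$ and $0\le r\le p$. For all large $\omega$ there are a potential satisfying Assumption \ref{ass:W} and an initial datum with $\int\jb x^{2+2r}\dd\rho_0\le C$, where $K$ and $C$ do not depend on $\omega$, such that $\W(\rho_\omega(1),\rho_\infty(1))\ge\frac12\omega^{-r/p}$.
\end{enumerate}
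\end{thm}

The systems in (a) satisfy all hypotheses of \cite[Thm.~1.3(b)]{pz}. The lower bound in (b) decays more slowly than $1/\omega$ once $d>3+\frac2{m-1}$, and its exponent tends to $\frac12$ as $d\to\infty$.

The gradient flow structure of \eqref{eq:lim} goes back to Jordan, Kinderlehrer and Otto \cite{jko,otto}. We use the general theory of Ambrosio, Gigli and Savar\'e \cite{ags}, whose non-autonomous version was developed by Ferreira and Valencia-Guevara \cite{fg}. To our knowledge, \eqref{eq:PZ} has remained the best available rate for \eqref{eq:FP} with degenerate diffusion. G\"otzmann, Pietschmann and Tribuzio \cite{gpt} recently studied perturbed Minimizing Movements of time-dependent functionals, and they note that the high-frequency limit lies outside their framework. For $m=1$, Cheng, Hao and R\"ockner \cite{chr} treat much rougher drifts than ours and obtain exponents approaching $\frac13$ in the periodic case. For $m=1$ and smooth drifts with bounded derivatives, the order $1/\omega$ follows from It\^o's formula, and we claim no novelty there.

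Our proof starts with the near-identity change of variables of classical averaging theory \cite{svm}. It removes the oscillating drift but perturbs the diffusion, which is degenerate for $m>1$. The main point is Theorem \ref{thm:diff}: this perturbation increases $\W^2$ only by a \emph{quadratic} error, which involves only two derivatives of the potential. That estimate perturbs the trace-determinant argument of McCann \cite{mccann} and Otto \cite{otto}. A quadratic estimate of similar type was used by Alfonsi, Jourdain and Kohatsu-Higa \cite{ajk} for the Euler scheme of linear, uniformly elliptic diffusions. Another approach to Wasserstein distances between solutions of nonlinear equations is given in \cite{cgs}. The convexity inequality \eqref{eq:three} is in the spirit of the error analysis in \cite{nsv}. In Theorem \ref{thm:convex}, we treat the far field by adapting the argument of \cite{pz}.

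Section \ref{sec:prelim} collects the tools from optimal transport. Section \ref{sec:FP} contains weighted a priori estimates and the existence of weak solutions. Theorems \ref{thm:main} and \ref{thm:convex} are proved in Section \ref{sec:high}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Two technical proofs are deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}

We identify an absolutely continuous measure with its density and write $\|\cdot\|_\rho$ for the norm of $L^2(\rho)$. Matrices carry the operator norm. Constants $C$ may depend on $m,d,K,p,T$, but never on $\omega$ or on the radius $R$ introduced below.

\subsection{$L^2$-Wasserstein space}

Let $\sigma,\mu\in\Pz$ be absolutely continuous. The optimal map from $\sigma$ to $\mu$ is the gradient of a convex function $\varphi$, and its inverse is $\nabla\varphi^*$. At $\sigma$-almost every point, $\varphi$ is finite in a neighbourhood, its Alexandrov Hessian is positive definite, and
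\begin{equation}\label{eq:MA}
\mu(\nabla\varphi)\det D^2\varphi=\sigma,\qquad D^2\varphi^*(\nabla\varphi)=(D^2\varphi)^{-1};
\end{equation}
see \cite{mccann} and \cite[Chapters 2 and 4]{villani}.

Let $\sigma_t$ be a narrowly continuous curve in $\Pz$ with $\partial_t\sigma+\dv(\sigma v)=0$ and $\int\|v_t\|^2_{\sigma_t}\dd t<\infty$. Assume that $\sigma_t$ has a density for almost every $t$. We use three facts from \cite{ags}.
\begin{enumerate}[({F}1)]
\item One has $\W(\sigma_s,\sigma_t)\le\int_s^t\|v_\tau\|_{\sigma_\tau}\dd\tau$. Moreover, $\sigma_t$ is the law of a random absolutely continuous path with $\dot X_t=v_t(X_t)$ \cite[Thms.~8.3.1, 8.2.1]{ags}.
\item Let $\mu_t$ be a second such curve, with velocity $w_t$, and let $\nabla\varphi_t$ be optimal from $\sigma_t$ to $\mu_t$. By \cite[Thm.~8.4.7, Rem.~8.4.8, Lemma 4.3.4]{ags}, for almost every $t$,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\W^2(\sigma_t,\mu_t)\le\int(\id-\nabla\varphi_t)\cdot(v_t-w_t\circ\nabla\varphi_t)\dd\sigma_t .
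\]
\item Suppose that $v_t$ is \emph{tangent}, that is, it lies in the $L^2(\sigma_t)$-closure of $\nabla\mathcal C_c^\infty$. Let $\bt_h$ be optimal from $\sigma_t$ to $\sigma_{t-h}$. Then $(\id-\bt_h)/h\to v_t$ in $L^2(\sigma_t)$ as $h\to0$, for almost every $t$ \cite[Prop.~8.4.6]{ags}.
\end{enumerate}

\subsection{Weak solutions}

Let $e(s):=s^{m-1}/(m-1)$ for $m>1$ and $e(s):=\log s$ for $m=1$, so that $\int e(\rho)\dd\rho$ is the internal energy. If $\rho^m\in W^{1,1}(\Rd)$ and $\nabla\rho^m=\rho\,\bxi_\rho$ with $\bxi_\rho\in L^2(\rho)$, we set
\[
\Fi(\rho):=\|\bxi_\rho\|_\rho^2=\Big(\frac{2m}{2m-1}\Big)^2\int|\nabla\rho^{m-1/2}|^2\dd x ,
\]
and $\Fi(\rho):=\infty$ otherwise. The field $\bxi_\rho$ is the minimal subgradient of the internal energy, and is therefore tangent \cite[Thm.~10.4.6, Prop.~8.5.2]{ags}.

\begin{definition}\label{def:sol}
A \emph{weak solution} of \eqref{eq:FP} is a curve $\rho\in\mathcal C([0,T];\Pz)$ starting at $\rho_0$ that solves the equation in the sense of distributions on $(0,T)\times\Rd$ and satisfies $\int_\delta^T\Fi(\rho_t)\dd t<\infty$ for every $\delta>0$. The same definition applies to \eqref{eq:lim}.
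\end{definition}

A weak solution satisfies the continuity equation with the velocity
\[
v_t=-\bxi_{\rho_t}-\nabla(W_{\omega t}\ast\rho_t).
\]
The second term is a continuous gradient of linear growth, so $v_t$ is tangent.

\subsection{Auxiliary theorems}

We call a $\mathcal C^1$ map $\bs:\Rd\to\Rd$ \emph{admissible} if $D\bs$ is symmetric and $|D\bs-\Id|\le\frac12$ everywhere. Such a map is a bi-Lipschitz diffeomorphism. The following lemma is standard for $\bs=\id$. It is proved in the Appendix.

\begin{lemma}[Integration by parts]\label{lem:ibp}
Let $\bs$ be admissible and $0\le f\in W^{1,1}(\Rd)$. Let $\varphi$ be convex, and finite near $\bs(x)$ for almost every $x\in\{f>0\}$. If $\int_{\{f>0\}}(|x|+|\nabla\varphi(\bs)|)|\nabla f|\dd x<\infty$, then
\[
\int(\nabla\varphi(\bs)-\bs)\cdot\nabla f\dd x\le-\int f\,\tr\big[(D^2\varphi(\bs)-\Id)D\bs\big]\dd x,
\]
and both integrals converge absolutely.
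\end{lemma}

For $1\le R<\infty$, we use the bounded weights
\[
\kappa(x):=\min\{\jb x,R\}^p,\qquad\phi:=\kappa^2 .
\]
They satisfy $\phi\ge1$ and $|\nabla\phi|\le2p\,\phi/\jb x$. The choice $R=1$ gives $\kappa\equiv1$. If $\Fi(\rho)<\infty$, put
\begin{equation}\label{eq:weighted}
\begin{aligned}
\M&:=\int\phi\jb x^2\dd\rho, & I&:=\int\phi|\bxi_\rho|^2\dd\rho,\\
E&:=\int\phi\,e(\rho)\dd\rho, & G&:=\int\phi\big(e(\rho)^2+\rho^{2m-2}\big)\dd\rho .
\end{aligned}
\end{equation}
The quantity $\M\ge1$ is of course defined for all $\rho\in\Pz$.

\begin{lemma}[Weighted interpolation]\label{lem:GN}
Let $q:=2m-1+\frac1d$ and $\beta:=\frac{2d(m-1)+1}{2d(m-1)+2}\in(0,1)$. Then
\begin{gather*}
\int\phi\rho^q\dd x+G\le C\big(\M+\M^{1-\beta}I^\beta\big),\\
-C\M\le E\le(\M G)^{1/2},\qquad\int\phi\rho^m\dd x\le C\big(\M+(\M I)^{1/2}\big).
\end{gather*}
\end{lemma}

\begin{proof}
On a unit cube $\Box$, apply the Gagliardo-Nirenberg inequality to $\rho^{m-1/2}$, interpolating between $H^1$ and $L^{2/(2m-1)}$. (Lebesgue exponents below one reduce to the usual case by H\"older's inequality.) This gives
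\[
\int_\Box\rho^q\dd x\le C\rho(\Box)^{q-(2m-1)\beta}\Big(\int_\Box|\bxi_\rho|^2\dd\rho\Big)^\beta+C\rho(\Box)^q .
\]
Since $\rho(\Box)\le1$, the two exponents of $\rho(\Box)$ may be lowered to $1-\beta$ and $1$. The values of $\phi$ on $\Box$ are comparable to each other. Multiplying by one of them, summing over a tiling and using H\"older's inequality yields the bound on $\int\phi\rho^q\dd x$.

For $m>1$, the bound on $G$ follows from $\rho^{2m-1}\le\rho+\rho^q$, and $E\ge0$. For $m=1$, use $\rho\log^2\rho\le C\rho^q$ on $\{\rho\ge1\}$. On $\{\rho\le1\}$, distinguishing whether $\rho\ge e^{-\jb x}$ or not gives
\[
\rho|\log\rho|+\rho\log^2\rho\le2\rho\jb x^2+Ce^{-\jb x/2}.
\]
This bounds $G$ and $-E$. The remaining claims follow from the Cauchy-Schwarz inequality and $G\le C(\M+I)$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:comp}
Let $\rho_n(t)\rightharpoonup\rho(t)$ narrowly for each $t\in[\delta,T]$, with uniformly bounded second moments and $\sup_n\int_\delta^T\Fi(\rho_n(t))\dd t<\infty$. Then $\int_\delta^T\Fi(\rho(t))\dd t<\infty$, and $\rho_n^m\to\rho^m$ in $L^1((\delta,T)\times B)$ for every ball $B$.
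\end{lemma}

\begin{proof}
Consider first a narrowly convergent sequence of measures with bounded second moments and bounded $\Fi$. By Lemma \ref{lem:GN}, the densities are bounded in $L^q$, where $q>m$, and their $(m-\frac12)$-th powers are bounded in $H^1$. By Rellich's theorem, the sequence converges in $L^m(B)$, and $\Fi$ is lower semicontinuous along it. Fatou's lemma now gives the first claim.

The set $\{t:\Fi(\rho_n(t))>\Lambda\}$ has measure $O(1/\Lambda)$, uniformly in $n$. Hence $\|\rho_n^m(t)-\rho^m(t)\|_{L^1(B)}\to0$ in measure. These functions of $t$ are bounded in $L^2(\delta,T)$ by the last estimate of Lemma \ref{lem:GN}, so they converge in $L^1(\delta,T)$.
\end{proof}

\section{Fokker-Planck equation}\label{sec:FP}

The estimates of this section use only that $W_t\in\mathcal C^1$ with $|\nabla W_t|\le K\jb z$. They are therefore uniform in $\omega$ and apply to \eqref{eq:lim} as well. Along a weak solution, we regard the quantities \eqref{eq:weighted} as functions of $t$. Since $\phi(x)\jb y^2\le\phi(x)\jb x^2+\phi(y)\jb y^2$, we have
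\begin{equation}\label{eq:drift}
\|\kappa\nabla(W_{\omega t}\ast\rho_t)\|_{\rho_t}^2\le C\M(t).
\end{equation}
The proof of the next lemma is given in the Appendix.

\begin{lemma}[Weighted dissipation]\label{lem:diss}
Along a weak solution, $E$ agrees almost everywhere with a locally absolutely continuous function on $(0,T)$, and $E'\le-\frac12I+C\M$.
\end{lemma}

\begin{thm}[Weighted a priori estimates]\label{thm:apriori}
Let $\gamma:=\beta/(2-\beta)\in(0,1)$. Every weak solution satisfies, for $0<t\le T$,
\begin{gather}
\sup_{[0,T]}\M+\int_0^T\!\!\int\kappa^2\rho_s^m\dd x\dd s\le C\M(0),\label{eq:ap1}\\
\int_0^t\|\kappa v_s\|_{\rho_s}\dd s\le C\M(0)^{1/2}t^{\frac{1-\gamma}2},\qquad\int_t^T\|\kappa v_s\|^2_{\rho_s}\dd s\le C\M(0)t^{-\gamma}.\label{eq:ap2}
\end{gather}
The same bounds hold with $\bxi_{\rho_s}$ in place of $v_s$.
\end{thm}

\begin{proof}
Fix $\tau\le T$. Let $\M_*:=\max_{[0,\tau]}\M$, which is finite because $\phi$ is bounded, and let $\tilde I:=I/\M_*$. By Lemmas \ref{lem:GN} and \ref{lem:diss}, for a large constant $C_1$ the function $Z(t):=E(t)/\M_*+C_1(1+\tau-t)$ satisfies
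\[
0\le Z\le C\big(1+\tilde I^{\beta/2}\big),\qquad Z'\le-\tfrac12\tilde I\qquad\text{a.e. on }(0,\tau).
\]
Thus $Z'\le-c(Z-C)_+^{2/\beta}$ with $c>0$. This implies $Z(t)\le Ct^{-\gamma}$, whatever the behaviour of $Z$ near $0$. Consequently $\int_t^\tau\tilde I\le2Z(t)\le Ct^{-\gamma}$. The Cauchy-Schwarz inequality on dyadic intervals gives
\[
\int_0^t\tilde I^{1/2}\le C\sum_{k\ge1}(2^{-k}t)^{\frac{1-\gamma}2}\le Ct^{\frac{1-\gamma}2}\qquad(t\le\tau).
\]
By (F1), \eqref{eq:drift} and $|\nabla(\phi\jb x^2)|\le C\phi\jb x$, we have $(\M^{1/2})'\le C\|\kappa v\|_\rho\le C\M_*^{1/2}(1+\tilde I^{1/2})$. Therefore
\[
\M_*^{1/2}\le\M(0)^{1/2}+C\tau^{\frac{1-\gamma}2}\M_*^{1/2}.
\]
For a small $\tau$, depending only on $C$, we obtain $\M_*\le4\M(0)$. Restarting finitely many times gives $\sup_{[0,T]}\M\le C\M(0)$. The bounds on $\tilde I$ with $\tau=T$, together with \eqref{eq:drift} and Lemma \ref{lem:GN}, give the other claims.
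\end{proof}

\begin{thm}[Existence]\label{thm:exist}
Under (A1) and (A2), equation \eqref{eq:FP} has a weak solution for every $\rho_0\in\Pz$.
\end{thm}

\begin{proof}
Average $W_{\omega t}$ over time intervals of length $1/n$ and multiply by a smooth radial cut-off at radius $n$. The resulting potentials $W^n$ are piecewise constant in time, have bounded Hessians, and satisfy $|\nabla W^n|\le C\jb z$. Their gradients converge to $\nabla W_{\omega t}$ in $L^1(0,T;\mathcal C(B))$ for every closed ball $B$.

On each time interval, the free energy is semiconvex along generalized geodesics, and its interaction part is differentiable. So \cite[Thms.~11.2.1, 10.4.6]{ags} provide a weak solution $\rho_n$. By Theorem \ref{thm:apriori} with $R=1$ and (F1), the curves $\rho_n$ have bounded second moments and a common modulus of continuity in $\W$. A subsequence converges narrowly, at every time, to a $\W$-continuous curve \cite[Prop.~3.3.1]{ags}. The drift term passes to the limit because it grows only linearly. Lemma \ref{lem:comp} takes care of the diffusion term and of the bound on $\Fi$.
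\end{proof}

\begin{remark}\label{rem:MM}
Consider the Minimizing Movement scheme of \cite{pz}, with step sizes $\tau_k$ and times $t_k$. Variations along smooth vector fields, as in \cite{jko}, give $\bxi_{\rho^k}=(\bt_k-\id)/\tau_k-\nabla(W_{\omega t_k}\ast\rho^k)$, where $\bt_k$ is optimal from $\rho^k$ to $\rho^{k-1}$. Under (A2), the classical estimates of the scheme therefore bound $\sum_k\tau_k\Fi(\rho^k)$. By Lemma \ref{lem:comp}, the solutions constructed in \cite{pz} satisfy Definition \ref{def:sol}.
\end{remark}

\section{High-frequency limit}\label{sec:high}

\subsection{Diffusion under a change of variables}

\begin{lemma}[Matrix inequality]\label{lem:matrix}
Let $H,N$ be symmetric positive definite matrices with $|N-\Id|\le\frac12$. Then
\[
\Gamma(H,N):=\tr[(H-\Id)N]+(\det H\det N)^{1-m}\tr[H^{-1}-\Id]\ge-C|N-\Id|^2 .
\]
\end{lemma}

\begin{proof}
Put $n:=(\det N)^{1/d}$ and $j:=(\det H\det N)^{1/d}$. The matrices $HN$ and $H^{-1}$ have positive eigenvalues. The arithmetic-geometric mean inequality gives $\tr(HN)\ge dj$ and $\tr H^{-1}\ge dn/j$. Hence
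\[
\Gamma(H,N)\ge d\,(j-n)\big(1-j^{-d(m-1)-1}\big)-(\tr N-dn).
\]
The first term is negative only if $j$ lies between $1$ and $n\in[\frac12,\frac32]$. In that case both of its factors are $O(|n-1|)$, and $|n-1|\le|N-\Id|$. Finally, $\tr N-dn\le C|N-\Id|^2$ by Taylor's formula at $N=\Id$.
\end{proof}

\begin{thm}[Quadratic error of the diffusion]\label{thm:diff}
Let $\rho,\mu\in\Pz$ with $\Fi(\rho),\Fi(\mu)<\infty$, and let $\bs$ be admissible. Let $\nabla\varphi$ be optimal from $\bs_\#\rho$ to $\mu$, and put $\bt:=\nabla\varphi\circ\bs$. Then
\[
\int(\bt-\bs)\cdot(\bxi_\rho-\bxi_\mu\circ\bt)\dd\rho\le C\int\rho^m|D\bs-\Id|^2\dd x .
\]
\end{thm}

\begin{proof}
Since $\bt_\#\rho=\mu$ and $\bs=\nabla\varphi^*\circ\bt$ holds $\rho$-almost everywhere, the left-hand side equals
\[
\int(\nabla\varphi(\bs)-\bs)\cdot\nabla\rho^m\dd x+\int(\nabla\varphi^*-\id)\cdot\nabla\mu^m\dd y .
\]
Lemma \ref{lem:ibp} applies to both integrals, by the Cauchy-Schwarz inequality. With $H:=D^2\varphi(\bs)$ and $N:=D\bs$, it gives the upper bound
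\[
-\int\rho^m\tr[(H-\Id)N]\dd x-\int\mu^{m-1}\tr[D^2\varphi^*-\Id]\dd\mu .
\]
By \eqref{eq:MA}, $\mu(\bt)=\rho/(\det H\det N)$ and $D^2\varphi^*(\bt)=H^{-1}$. The bound thus equals $-\int\rho^m\Gamma(H,N)\dd x$, and Lemma \ref{lem:matrix} concludes the proof.
\end{proof}

\subsection{The corrected solution}

In the rest of this section, constants may also depend on a bound on the second moment of $\rho_0$. Let $\eps:=1/\omega$, and let $\rho$ and $\mu$ be weak solutions of \eqref{eq:FP} and \eqref{eq:lim}, with velocities $v$ and $w$. For bounded $\omega$, the upper bounds in Theorems \ref{thm:main} and \ref{thm:convex} follow from the second moment bound in \eqref{eq:ap1}. So we assume that $\eps$ is small.

Fix a smooth radial $\chi:\R^{2d}\to[0,1]$ with $\chi=1$ for $|z|\le1$ and $\chi=0$ for $|z|\ge2$. Let $\chi_R:=\chi(\cdot/R)$, where $R\ge1$ is chosen later. If $p=0$, we take $\chi_R\equiv1$ and $\kappa\equiv1$, and read $R^p$ as $1$. Define
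\[
Q_t:=W_t-\bar W,\qquad A_t:=\chi_R\int_0^tQ_{\omega s}\dd s,\qquad U_t:=W_{\omega t}-\partial_tA_t=\bar W+(1-\chi_R)Q_{\omega t}.
\]
Full periods do not contribute to $A_t$. Writing also $\kappa(z):=\min\{\jb z,R\}^p$, we obtain from (A2) that
\begin{equation}\label{eq:A}
|\nabla A_t(z)|\le C\min\{t,\eps\}\jb z,\qquad|D^2A_t(z)|\le C_0\,\eps\,\kappa(z)\le C\eps(\kappa(x)+\kappa(y)).
\end{equation}
The potential $U_t$ is symmetric and satisfies (A2) with a constant independent of $R$. We shall always choose $R$ such that
\begin{equation}\label{eq:small}
C_0\,\eps R^p\le\tfrac12 .
\end{equation}
Then $\bs_t:=\id+\nabla(A_t\ast\rho_t)$ is admissible, and $|\bs_t(x)-x|\le C\min\{t,\eps\}\jb x$. We set
\[
\sigma_t:=(\bs_t)_\#\rho_t,\qquad\mathcal D(t):=\W(\sigma_t,\mu_t),\qquad\M_0:=\int\kappa^2\jb x^2\dd\rho_0 .
\]
Note that
\begin{equation}\label{eq:shift}
\W(\rho_t,\mu_t)\le\mathcal D(t)+C\eps,\qquad\mathcal D(t)\to0\quad\text{as }t\searrow0 .
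\end{equation}
Let $\bt_t$ be the map of Theorem \ref{thm:diff} for $\rho_t$, $\mu_t$ and $\bs_t$. Both maps act on pairs componentwise, for instance $\bs z:=(\bs(x),\bs(y))$.

\begin{lemma}[Differential inequality]\label{lem:master}
The function $\mathcal D$ is locally absolutely continuous on $(0,T]$, and
\begin{equation}\label{eq:master}
\frac{\mathrm d}{\mathrm dt}\mathcal D^2\le-\iint(\bs z-\bt z)\cdot\big(\nabla U_t(z)-\nabla\bar W(\bt z)\big)\dd\rho_t^{\otimes2}(z)+f_1\mathcal D+f_2,
\end{equation}
where $f_1,f_2\ge0$ satisfy $\int_0^Tf_1\le C\eps\M_0^{1/2}$ and $\int_0^Tf_2\le C\eps^2\M_0$.
\end{lemma}

\begin{proof}
On $[\delta,T]$, let $X$ be the random path given by (F1) for $\rho$, and let $X'$ be an independent copy. Then $\sigma_t$ is the law of
\[
\bs_t(X_t)=X_t+\mathbb E'\,\nabla_xA_t(X_t,X'_t),
\]
where $\mathbb E'$ is the expectation over $X'$. The function $\nabla_xA_t$ is the time integral of a function that is $\mathcal C^1$ in $z$ with bounded derivative. So the chain rule holds along these paths, by Fubini's theorem. Hence $\sigma$ solves the continuity equation with the velocity $\tilde v$ given by
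\begin{equation}\label{eq:vel}
\begin{aligned}
\tilde v_t\circ\bs_t&=-\bxi_{\rho_t}-\nabla(U_t\ast\rho_t)+\br_t,\\
\br_t(x)&:=\int\big[D_x\nabla_xA_t(x,y)\,v_t(x)+D_y\nabla_xA_t(x,y)\,v_t(y)\big]\dd\rho_t(y).
\end{aligned}
\end{equation}
Apply (F2) to $\sigma$ and $\mu$. The diffusion terms are estimated by Theorem \ref{thm:diff}. The potential terms give the double integral in \eqref{eq:master}, by the symmetry of $U_t$ and $\bar W$. Thus \eqref{eq:master} holds with $f_1:=2\|\br_t\|_{\rho_t}$ and $f_2:=C\int\rho_t^m|D\bs_t-\Id|^2\dd x$. By \eqref{eq:A},
\[
f_1\le C\eps\big(\|\kappa v\|_\rho+\|\kappa\|_\rho\|v\|_\rho\big),\qquad
f_2\le C\eps^2\Big(\int\kappa^2\rho^m\dd x+\|\kappa\|_\rho^2\int\rho^m\dd x\Big).
\]
Theorem \ref{thm:apriori}, used with and without weight, bounds the time integrals.
\end{proof}

To estimate the double integral, let $U$ satisfy (A2) and $D^2U\ge-C\,\Id$. Put $B_U(a|z):=U(a)-U(z)-\nabla U(z)\cdot(a-z)$. For $a,b,z\in\R^{2d}$, add the relations
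\begin{align*}
\nabla U(z)\cdot(b-z)&\le U(b)-U(z)+C|b-z|^2,\\
\nabla U(z)\cdot(z-a)&=U(z)-U(a)+B_U(a|z),\\
\nabla\bar W(b)\cdot(a-b)&\le\bar W(a)-\bar W(b)+C|a-b|^2 .
\end{align*}
The result is
\begin{equation}\label{eq:three}
\begin{aligned}
-(a-b)\cdot\big(\nabla U(z)-\nabla\bar W(b)\big)\le{}&(U-\bar W)(b)-(U-\bar W)(a)\\
&+B_U(a|z)+C|a-z|^2+C|a-b|^2 .
\end{aligned}
\end{equation}
We use this with $a=\bs z$ and $b=\bt z$, so that $\iint|a-b|^2\dd\rho^{\otimes2}=2\mathcal D^2$. Since $|\bs z-z|\le C\jb z$, the two bounds in (A2) give
\begin{equation}\label{eq:breg}
B_U(\bs z|z)\le C\min\big\{\jb z^p|\bs z-z|^2,\ \jb z|\bs z-z|\big\}.
\end{equation}
Both upper bounds will be deduced from the following consequence of Young's and Gronwall's inequalities:
\begin{equation}\label{eq:gron}
\mathcal D(t)^2\le C\int_0^t\mathcal D^2+C\delta\sup_{[0,t]}\mathcal D+C\delta^2\quad\text{for all }t\le T\qquad\Longrightarrow\qquad\sup_{[0,T]}\mathcal D\le C\delta .
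\end{equation}

\subsection{The optimal rate}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Existence is Theorem \ref{thm:exist}. For $p>0$, choose $R$ with equality in \eqref{eq:small}. Put $\delta:=\eps\M_0^{1/2}\ge\eps$. By \eqref{eq:ap1},
\begin{equation}\label{eq:mom}
\eps^2\iint\kappa(z)^2\jb z^2\dd\rho_t^{\otimes2}\le C\delta^2 .
\end{equation}
We have $\eps\kappa(z)=1/(2C_0)$ wherever $\chi_R(z)\ne1$. Hence $|\nabla(U_t-\bar W)(z)|\le C\eps\kappa(z)\jb z$. By \eqref{eq:mom}, replacing $U_t$ by $\bar W$ in \eqref{eq:master} costs at most $C\delta\mathcal D$.

Now apply \eqref{eq:three} with $U=\bar W$. From $|\bs z-z|\le C\eps\jb z$ and \eqref{eq:breg}, we get
\[
B_{\bar W}(\bs z|z)+|\bs z-z|^2\le C\jb z^2\min\{\eps^2\jb z^p,\eps\}\le C\eps^2\kappa(z)^2\jb z^2 .
\]
Altogether,
\[
\frac{\mathrm d}{\mathrm dt}\mathcal D^2\le C\mathcal D^2+(f_1+C\delta)\mathcal D+f_2+C\delta^2 .
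\]
By \eqref{eq:gron} and \eqref{eq:shift}, $\sup_t\W(\rho_t,\mu_t)\le C\delta$. This is \eqref{eq:main}, because $\eps\kappa(x)\le C\min\{1,\eps\jb x^p\}$.

The right-hand side of \eqref{eq:main} tends to zero by dominated convergence. Applied to the constant family $W_t\equiv\bar W$, the estimate therefore also proves uniqueness for \eqref{eq:lim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Suppose that $\omega_n\to\infty$ and $\omega_n\delta_n\to0$, where $\rho_n:=\rho_{\omega_n}$ and $\delta_n:=\sup_t\W(\rho_n(t),\mu_t)$. Fix $\psi\in\mathcal C_c^\infty(\Rd)$ and set
\[
F_n(t):=\int\psi\dd(\rho_n(t)-\mu_t),\qquad g(s,t):=\iint\nabla\psi(x)\cdot\nabla_xQ_s(x,y)\dd\mu_t^{\otimes2}.
\]
Then $|F_n|\le\|\nabla\psi\|_\infty\delta_n$, and the two equations give
\[
F_n'(t)+g(\omega_nt,t)=\int\Delta\psi\,(\rho_n^m-\mu^m)\dd x-\iint\nabla\psi(x)\cdot\nabla_xW_{\omega_nt}\dd\big(\rho_n^{\otimes2}-\mu^{\otimes2}\big).
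\]
The first term on the right tends to zero in $L^1_{\rm loc}(0,T)$, by Theorem \ref{thm:apriori} and Lemma \ref{lem:comp}. The functions $\nabla\psi\cdot\nabla_xW_s$ are locally Lipschitz and of linear growth, uniformly in $s$. So the second term tends to zero uniformly, and $g(s,\cdot)$ is continuous, uniformly in $s$.

Multiply the identity by $\zeta_1(t)\zeta_2(\omega_nt)$, where $\zeta_1\in\mathcal C_c^\infty(0,T)$ and $\zeta_2$ is smooth and $1$-periodic, and integrate. After an integration by parts, the term with $F_n'$ is $O(\omega_n\delta_n)$. In the limit,
\[
\int_0^T\!\!\int_0^1\zeta_1(t)\zeta_2(s)\,g(s,t)\dd s\dd t=0 .
\]
Thus $g(s,\cdot)\equiv0$ for almost every $s$. For every $\omega>0$, it follows that $g(\omega t,t)=0$ for almost every $t$. Since $\psi$ is arbitrary, $\mu$ solves \eqref{eq:FP}.
\end{proof}

\subsection{Semiconvex potentials}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
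The case $p=0$ is contained in Theorem \ref{thm:main}. For $p>0$, choose $R:=\eps^{-1/(2p+1)}$ and put
\[
\delta:=\eps R^p=(\eps/R)^{1/2}=\eps^{\frac{p+1}{2p+1}} .
\]
Then \eqref{eq:small} holds for small $\eps$, and $\eps\M_0^{1/2}\le C\delta$.

We now have $|\nabla Q_t|\le K$ and $|Q_t(z)|\le K|z|$. Hence $|\bs z-z|\le C\eps$, and $U_t=\chi_R\bar W+(1-\chi_R)W_{\omega t}$ satisfies $D^2U_t\ge-C\,\Id$. So \eqref{eq:three} applies with $U=U_t$. Distinguishing $\jb z\le R$ and $\jb z>R$ in \eqref{eq:breg} gives $B_{U_t}(\bs z|z)\le C\delta^2\jb z^2$. With $\tilde A_t:=(1-\chi_R)\int_0^tQ_{\omega s}\dd s$, we obtain
\begin{equation}\label{eq:conv}
\frac{\mathrm d}{\mathrm dt}\mathcal D^2\le\iint\partial_t\tilde A_t\dd\big(\mu_t^{\otimes2}-\sigma_t^{\otimes2}\big)+C\mathcal D^2+f_1\mathcal D+f_2+C\delta^2 .
\end{equation}
We integrate the first term by parts in time, using (F1):
\begin{align*}
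\int_0^t\!\iint\partial_s\tilde A_s\dd\big(\mu_s^{\otimes2}-\sigma_s^{\otimes2}\big)\dd s
={}&\iint\tilde A_t\dd\big(\mu_t^{\otimes2}-\sigma_t^{\otimes2}\big)-2\int_0^t\!\iint\nabla_x\tilde A_s\cdot w_s(x)\dd\mu_s^{\otimes2}\dd s\\
&+2\int_0^t\!\iint\nabla_x\tilde A_s\cdot\tilde v_s(x)\dd\sigma_s^{\otimes2}\dd s .
\end{align*}
The gradient $\nabla\tilde A_s$ is bounded by $C\eps$ and vanishes for $|z|<R$. By the second moment bounds, $\mu_s^{\otimes2}$ and $\sigma_s^{\otimes2}$ give mass at most $CR^{-2}$ to $\{|z|\ge R\}$. Moreover, $\int_0^T(\|w\|_\mu+\|\tilde v\|_\sigma)\le C$ by \eqref{eq:ap2} and \eqref{eq:vel}. The right-hand side above is therefore at most $C\eps\mathcal D(t)+C\eps/R\le C\delta\mathcal D(t)+C\delta^2$. Integrate \eqref{eq:conv}, and conclude by \eqref{eq:gron} and \eqref{eq:shift}.
\end{proof}

\section{Counterexamples}\label{sec:sharp}

\subsection{Abstract gradient flows}

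A particle that is shaken across a narrow funnel is pushed towards the open end each time it meets a wall. We choose the opening angle $\sqrt\eps$ for the amplitude $\eps$.

Fix a smooth convex $\vartheta:\R\to[0,\infty)$ with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta'=1$ on $[1,\infty)$. For $\eps\in(0,1]$, define
\[
\mathcal E_\eps(x_1,x_2):=\eps\,\vartheta\Big(\frac{x_1-\sqrt\eps\,x_2}\eps\Big)+\eps\,\vartheta\Big(\frac{-x_1-\sqrt\eps\,x_2}\eps\Big).
\]
This function is convex, $\mathcal E_\eps\ge0=\mathcal E_\eps(0)$, and
\begin{equation}\label{eq:funnel}
|\partial_1\mathcal E_\eps|\le1,\qquad0\le-\partial_2\mathcal E_\eps\le2\sqrt\eps,\qquad-\partial_2\mathcal E_\eps\ge\sqrt\eps\ \text{ if }\ |x_1|\ge\eps+\sqrt\eps\,x_2 .
\end{equation}

\begin{lemma}[Drift in the funnel]\label{lem:funnel}
Let $\mathcal E=\sum_ka_k\mathcal E_{\eps_k}$ with $a_k\ge0$, $\sum_ka_k\le1$ and $1/\eps_k\in\N$. Fix $n$, and let $X$ solve
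\[
\dot X=-\nabla\mathcal E(X)+100\cos(2\pi t/\eps_n)\,e_1,\qquad X(0)=0 .
\]
Then $X_2(1)\ge a_n\sqrt{\eps_n}/12$.
\end{lemma}

\begin{proof}
Write $\eps=\eps_n$. By \eqref{eq:funnel}, $X_2$ is nondecreasing, so we may assume that $X_2\le\sqrt\eps$ on $[0,1]$. On each interval $[j\eps,j\eps+\eps/6]$ with $j\in\{0,\dots,1/\eps-1\}$, we have $\dot X_1\ge49$. Hence $|X_1|<2\eps$ holds there for a time of at most $4\eps/49<\eps/12$. During the rest of this interval, $\dot X_2\ge a_n\sqrt\eps$ by \eqref{eq:funnel}. Summing over $j$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Choose integers $\omega_n\to\infty$ with $\eta(\omega_n)\le2^{-n}/12$, and let $\mathcal E:=\sum_{n\ge1}2^{-n}\mathcal E_{1/\omega_n}$. The series of gradients converges uniformly, so $\mathcal E$ has the stated properties. The gradient flows are the unique solutions of the corresponding ordinary differential equations. Since $\bar{\mathcal P}=0$ and the origin minimizes $\mathcal E$, we have $u_\infty\equiv0$. Lemma \ref{lem:funnel} gives the claim for $\omega=\omega_n$. For the last assertion, take $\mathcal E:=\mathcal E_{1/\omega}$.
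\end{proof}

\subsection{The nonlinear Fokker-Planck equation}

Let $m>1$. We use potentials $W_t(x,y)=V_t(x)+V_t(y)$, for which the drift is $-\nabla V_{\omega t}$. For $\alpha\in(0,1]$, let $\mathsf B^\alpha_t$ be the Barenblatt solution of $\partial_t\rho=\Delta\rho^m$ with mass $\alpha$, centred at the origin and taken at time $1+t$. For $t\in[0,1]$, its height, the radius of its support and its pressure gradient are bounded in terms of $m$ and $d$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $\eps:=1/\omega$ and $V_t(x):=\mathcal E_\eps(x_1,x_2)-100\cos(2\pi t)x_1$. For a small constant $\theta>0$, fixed below, put
\[
\Pi:=[-\theta\eps,\theta\eps]\times[-\theta\sqrt\eps,\theta\sqrt\eps]\times[-R,R]^{d-2},\qquad\varrho:=(\theta\eps)^{\frac1{m-1}},\qquad\alpha:=\varrho|\Pi| .
\]
Choose $R$ such that $\alpha=R^{-2}$. Then $\alpha=c_\theta\,\eps^{\frac{3m-1}{d(m-1)}}$ with $c_\theta>0$.

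Let $X$ and $Y$ solve $\dot x=-\nabla V_{\omega t}(x)$ with $X(0)=0$ and $Y(0)=\ell e_1$, and define
\[
\nu_t:=\nu_t^1+\nu_t^2,\qquad\nu_t^1:=\mathsf B_t^{1-\alpha}(\cdot-Y(t)),\qquad\nu_t^2:=\varrho\,\mathbf 1_{\Pi+X(t)},\qquad\rho_0:=\nu_0 .
\]
We take $\ell=\ell(m,d)$ so large that, for $t\le1$, the two supports are at distance at least one and $V_{\omega t}$ is affine near the support of $\nu_t^1$. The datum $\rho_0$ has the required bounds. The velocity of $\nu$ is $-\nabla(\nu^1)^m/\nu^1-\nabla V_{\omega t}$ on the first piece and $-\nabla V_{\omega t}(X(t))$ on the second.

We apply (F2) to $\rho=\rho_\omega$ and $\nu$. Let $\bt=\nabla\varphi$ be optimal from $\rho_t$ to $\nu_t$, let $H:=D^2\varphi$, and let $\Omega_i$ be the preimage under $\bt$ of the $i$-th support. Thus $\rho_t(\Omega_2)=\alpha$. As in the proof of Theorem \ref{thm:diff}, Lemma \ref{lem:ibp} with $f=\rho^m$ and $f=(\nu^1)^m$ bounds the diffusion terms by
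\[
-\int_{\Omega_1}\rho^m\,\Gamma(H,\Id)\dd x-\int_{\Omega_2}\rho^m\tr[H-\Id]\dd x\le d\varrho^{m-1}\alpha=d\theta\eps\alpha .
\]
Indeed, $\Gamma(H,\Id)\ge0$. On $\Omega_2$ we have $\det H=\rho/\varrho$, so $\tr[H-\Id]$ is nonnegative where $\rho\ge\varrho$ and at least $-d$ elsewhere.

The potential terms are nonpositive on $\Omega_1$, by monotonicity of $\nabla V$, where $V=V_{\omega t}$. On $\Omega_2$, monotonicity and \eqref{eq:funnel} give
\[
-(x-\bt(x))\cdot\big(\nabla V(x)-\nabla V(X)\big)\le(\bt(x)-X)\cdot\big(\nabla V(x)-\nabla V(X)\big)\le4\theta\eps .
\]
Hence $\W^2(\rho_\omega(1),\nu_1)\le2(d+4)\theta\eps\alpha$. The same estimate holds for $\rho_\infty$ and the curve $\bar\nu$ built from $\bar V$, whose second piece is at rest.

By Lemma \ref{lem:funnel}, the piece $\nu_1^2$ lies at distance at least $(\frac1{12}-2\theta)\sqrt\eps$ from the support of $\bar\nu_1$. It has mass $\alpha$, so
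\[
\W(\rho_\omega(1),\rho_\infty(1))\ge\Big(\tfrac1{12}-2\theta-2\sqrt{2(d+4)\theta}\Big)\sqrt{\eps\alpha}.
\]
The bracket is positive for small $\theta=\theta(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Let $R:=\omega^{1/p}$, $\ell:=R/\omega=R^{1-p}$ and $\alpha:=R^{-2-2r}$. Fix $\zeta\in\mathcal C_c^\infty(1,6)$ with $\zeta=1$ on $[2,5]$, and set
\[
V_t(x):=R\ell\,\zeta(x/R)\sin\big(2\pi(x/\ell-t)\big).
\]
Then $\bar V=0$, $|V_t'|\le C\jb x$ and $|V_t''|\le C\jb x^p$. So Assumption \ref{ass:W} holds uniformly in $\omega$.

The function $\Psi(x):=R\ell\sin(2\pi x/\ell)+Rx$ has a well inside $[3R,3R+2\ell]$. Its width is comparable to $\ell\ge R^{-1}$, and its depth to $R\ell\ge1$. For large $R$, we can therefore choose a level $c_*$ below the rim such that
\[
f:=\big(\tfrac{m-1}m(c_*-\Psi)_+\big)^{\frac1{m-1}},
\]
restricted to this well, has mass $\alpha$. For $t\le1$, the velocity that \eqref{eq:FP} assigns to the profile $f(\cdot-Rt)$ equals $R$ on its support. Hence
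\[
\rho_\omega(t):=\mathsf B_t^{1-\alpha}+f(\cdot-Rt)
\]
is a weak solution on $[0,1]$, and $\int\jb x^{2+2r}\dd\rho_0\le C$.

The averaged equation is the porous medium equation. It is also solved by $\nu_t:=\mathsf B_t^{1-\alpha}+\mathsf B_t^\alpha(\cdot-3R)$. By (F2) and Theorem \ref{thm:diff} with $\bs=\id$,
\[
\W(\rho_\infty(1),\nu_1)\le\W(\rho_0,\nu_0)\le\sqrt\alpha\,(2\ell+C).
\]
On the other hand, $\W(\rho_\omega(1),\nu_1)\ge\sqrt\alpha\,(R-C)$. For large $\omega$, the difference of these two bounds is at least $\frac12\sqrt\alpha R=\frac12\omega^{-r/p}$.
\end{proof}

\appendix

\section{Integration by parts}

\begin{proof}[Proof of Lemma \ref{lem:ibp}]
Since $\int\bs\cdot\nabla f\dd x=-\int f\tr D\bs\dd x$, it suffices to show that
\begin{equation}\label{eq:ibp}
\int f\,\tr[D^2\varphi(\bs)D\bs]\dd x\le-\int\nabla\varphi(\bs)\cdot\nabla f\dd x .
\end{equation}
The integrand on the left is nonnegative, because both matrices are symmetric and positive semidefinite.

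Let $\varphi$ first be globally Lipschitz. For its mollifications $\varphi^\delta$, the field $\nabla\varphi^\delta\circ\bs$ is bounded and Lipschitz, so \eqref{eq:ibp} holds with equality. As $\delta\to0$, the gradients converge boundedly almost everywhere, and the Hessians converge almost everywhere to the Alexandrov Hessian. The map $\bs^{-1}$ preserves null sets. Thus Fatou's lemma gives \eqref{eq:ibp}.

In general, let $\varphi_k(x):=\inf_y\{\varphi(y)+k|x-y|\}$. For large $k$, this function is convex and $k$-Lipschitz. On $\{|\nabla\varphi|\le k\}$, it agrees with $\varphi$ and has the same gradient, hence almost everywhere the same Hessian. Moreover, $|\nabla\varphi_k|\le|\nabla\varphi|$ almost everywhere in the domain of $\varphi$. Apply \eqref{eq:ibp} to $\varphi_k$ and let $k\to\infty$. We use Fatou's lemma on the left and dominated convergence on the right, recalling that $\nabla f=0$ almost everywhere on $\{f=0\}$.
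\end{proof}

\section{The weighted dissipation inequality}

\begin{proof}[Proof of Lemma \ref{lem:diss}]
Let $\rho,\nu\in\Pz$ have finite $\Fi$, let $\bt=\nabla\varphi$ be optimal from $\rho$ to $\nu$, and put $J:=\det D^2\varphi$. By \eqref{eq:MA},
\[
e(\nu(\bt))-e(\rho)=e(\rho/J)-e(\rho)\ge-\rho^{m-1}\log J\ge-\rho^{m-1}\tr[D^2\varphi-\Id].
\]
Multiply by $\phi\rho$ and use Lemma \ref{lem:ibp} with $\bs=\id$ and $f=\phi\rho^m$. Its integrability hypothesis follows from Lemma \ref{lem:GN}. We obtain
\begin{equation}\label{eq:twopoint}
E(\rho)-E(\nu)\le\int(\id-\bt)\cdot\big(\phi\,\bxi_\rho+\rho^{m-1}\nabla\phi\big)\dd\rho+\int|\phi(\bt)-\phi|\,|e(\nu(\bt))|\dd\rho .
\end{equation}
The weight $\phi$ is bounded and Lipschitz. Exchanging also the roles of $\rho$ and $\nu$, we find along a weak solution, for all $s<t$ outside a null set,
\[
|E(t)-E(s)|\le(g(t)+g(s))\int_s^t\|v_\tau\|_{\rho_\tau}\dd\tau .
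\]
Here $g\in L^2_{\rm loc}(0,T)$ is an $R$-dependent multiple of $(I+G)^{1/2}$. The difference quotients of $E$ are thus dominated by a family that converges in $L^1_{\rm loc}$. Hence $E\in W^{1,1}_{\rm loc}(0,T)$.

Choose a sequence $h\searrow0$ along which $(E(t)-E(t-h))/h\to E'(t)$ and $G(t-h)\to G(t)$ for almost every $t$. Apply \eqref{eq:twopoint} to $\rho=\rho_t$ and $\nu=\rho_{t-h}$, with optimal map $\bt_h$, and divide by $h$. Since $\log\phi$ is $2p$-Lipschitz, the last term is at most
\[
2p\,\Big\|\frac{|\bt_h-\id|}h\,\frac{\max\{\phi,\phi(\bt_h)\}}{\phi(\bt_h)^{1/2}}\Big\|_{\rho_t}\,G(t-h)^{1/2}.
\]
The second quotient inside the norm is bounded and tends to $\kappa$ in measure. By (F3), the norm tends to $\|\kappa v_t\|_{\rho_t}$. Using (F3) in the first term as well, we arrive at
\[
E'\le\int\phi\,v\cdot\bxi_\rho\dd\rho+C\|\kappa v\|_\rho\,G^{1/2}\le-I+C(\M I)^{1/2}+C(I+\M)^{1/2}G^{1/2},
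\]
where the second step uses \eqref{eq:drift}. By Lemma \ref{lem:GN}, $G\le C(\M+\M^{1-\beta}I^\beta)$ with $\beta<1$. Young's inequality now gives $E'\le-\frac12I+C\M$.
\end{proof}

\end{document}
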